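\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\Cc}{\mathscr C}
\newcommand{\Mm}{\mathscr M}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\begin{center}
\Large \textbf{Period-doubling route to chaos in driven impulsive systems\\ without synchronization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

\begin{center}
\textbf{Abstract}
\end{center}

\noindent
We study impulsive differential equations whose input comes from a system with a period-doubling cascade. The response is only required to be dissipative, or to be a bounded perturbation of a hyperbolic linear system, so that one input may have many bounded outputs. We prove that the entire cascade nevertheless reappears in the response as one connected set of periodic orbits. This set has the least periods of the drive between the bifurcations, and it contains a period doubling at every bifurcation value of the drive. No smallness, differentiability or genericity is assumed. The result depends on the arithmetic of doubling: a cascade in which the period changes by the factors $q_1,q_2,\ldots$ is replicated by every such response if and only if all $q_j$ are powers of a single prime. We also prove that sensitivity is replicated on a compact invariant family of bounded solutions, and that in general this family cannot include all bounded solutions.

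\vspace{0.2cm}

\noindent\textbf{Keywords:} Impulsive systems, Period-doubling cascade, Sensitivity, Unidirectional coupling, Fixed point index, Global continuation.

\vspace{0.6cm}

\section{Introduction}

In a period-doubling cascade, a branch of periodic motions gives birth to a branch with twice the period, the new branch does the same, and the process is repeated infinitely often \cite{Feigenbaum80}. A cascade is therefore more than a list of periodic solutions. It is a connected object, along which one can travel from a simple oscillation to motions of arbitrarily long period \cite{SY11,SY12}.

This paper asks whether that object survives when the motions are fed into a second system with impulses. For the general theory of impulsive equations we refer to \cite{Akh10,SP95}. If the response forgets its initial state, then each input has exactly one bounded output. This is the regime of generalized synchronization \cite{KP96}, and in it the bifurcation diagram of the response is a graph over that of the drive. We are interested in responses which may be multistable or chaotic on their own. Their periodic solutions can fold, bifurcate and disappear at parameter values where nothing happens in the drive.

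Replication of chaos under unidirectional coupling was developed by Akhmet and Fen \cite{AF13}. The work closest to ours is that of Fen and Tokmak Fen \cite{FF18}, who proved that an impulsive response inherits the sensitivity and the periodic solutions of the drive. They assume an exponentially stable linear part with commuting matrices and invertible jumps, a bi-Lipschitz coupling, and three smallness conditions on Lipschitz constants. These assumptions force synchronization, as do those of their later paper on delay equations \cite{FF21}. Smallness is avoided in \cite{AF15,Fen17}, which concern ordinary differential equations. There, sensitivity is proved for forward solutions, and ultimate boundedness yields a periodic output for each periodic input. In all of \cite{FF18,FF21,AF15,Fen17}, replication of a cascade means the existence of such an output for each periodic input separately. Without uniqueness, this does not say that the outputs are connected to one another, or that any of them undergoes a bifurcation.

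Our results are the following.
\begin{enumerate}
\item Every period-doubling cascade of the drive lifts to a connected set of periodic orbits of the response, with control of the least periods and with a period doubling at each bifurcation value (Theorem \ref{thm_pdc}). For analytic data the cascade can be followed along a continuous path (Corollary \ref{cor_path}).
\item We determine all cascades with this lifting property. They are exactly those whose period ratios are powers of one prime. A single tripling among the doublings is enough to destroy the property (Theorem \ref{thm_sharp}).
\item Sensitivity is replicated among solutions that are bounded on the whole real axis, even when these are not unique (Theorem \ref{thm_sens}).
\end{enumerate}
For the model of \cite{FF18}, we thus remove commutativity, invertibility and all three smallness conditions, replace stability of the linear part by hyperbolicity, and allow couplings that are not injective. Both theorems of \cite{FF18} are recovered (Remarks \ref{rem_sens} and \ref{rem_pdc}).

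Index arguments have long been used to produce cascades, notably by Yorke and Alligood \cite{YA85}, Franks \cite{Franks85}, and Sander and Yorke \cite{SY11,SY12}; see also \cite{CMY83}. Those papers find cascades in smooth families, whereas we have to lift a given cascade through a given continuous skew product. Our proof combines the mod $p$ theorem \cite{ZK71,Steinlein72} with the continuation argument of Browder \cite{Browder60}, which was extended to general parameter spaces in \cite{SS21}. To our knowledge, continuation across infinitely many changes of period (Theorem \ref{thm_lift}) and the characterization by prime powers are new.

Section \ref{sec_model} describes the coupled systems. Section \ref{sec_bounded} contains the hypotheses and the basic facts on bounded solutions. Sensitivity is treated in Section \ref{sec_sens}, period-doubling cascades in Section \ref{sec_pdc}, and cascades with other ratios in Section \ref{sec_sharp}. Three examples are given in Section \ref{sec_ex}.

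\section{The model} \label{sec_model}

The drive is the system
\begin{equation} \label{drive}
x'=F(t,x,\mu),
\end{equation}
where $x\in\R^m$, the parameter $\mu$ belongs to a compact interval $\mathcal I$, and $F$ is continuous and $T$-periodic in $t$. We fix a compact set $\Lambda\subset\R^m$ on which $F$ is Lipschitz in $x$ with a constant $L_F$. Let $\A_\mu$ be the set of solutions of (\ref{drive}) that stay in $\Lambda$ for all $t\in\R$. Its elements are called \emph{inputs}. By the Gronwall--Bellman inequality,
\begin{equation} \label{gronwall}
\|x(t)-\overline x(t)\|\le e^{L_F|t-\tau|}\|x(\tau)-\overline x(\tau)\|,\qquad x,\overline x\in\A_\mu,\quad t,\tau\in\R .
\end{equation}

The response is the impulsive system
\begin{equation} \label{response}
\begin{array}{l}
y'=H(t,x(t),y,\mu),\quad t\ne\theta_k,\\[2pt]
\Delta y|_{t=\theta_k}=J_k(x(\theta_k),y,\mu),
\end{array}
\end{equation}
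where $y\in\R^n$, $x\in\A_\mu$, and $\Delta y|_{t=\theta_k}=y(\theta_k+)-y(\theta_k)$. The function $H$ is continuous, $T$-periodic in $t$, and Lipschitz in $y$ on compact sets. The functions $J_k$ are merely continuous. The sequence $\{\theta_k\}$, $k\in\Z$, is strictly increasing, and $\theta_{k+r}=\theta_k+T$, $J_{k+r}=J_k$ for some natural number $r$. Solutions of (\ref{response}) are left-continuous, and we call them \emph{outputs} of $x$.

The system studied in \cite{FF18} is the special case
\begin{equation} \label{special}
\begin{array}{l}
y'=Ay+f(t,y)+g(x(t)),\quad t\ne\theta_k,\\[2pt]
\Delta y|_{t=\theta_k}=By+W(y),
\end{array}
\end{equation}
with bounded $f$ and $W$. In that paper the transition matrix of the linear part is bounded by $Ce^{-\omega(t-s)}$ for $t\ge s$, with $\omega>0$, and the Lipschitz constants $L_f$, $L_W$ of $f$ and $W$ satisfy
\begin{equation} \label{small}
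C\Big(\frac{L_f}{\omega}+\frac{rL_W}{1-e^{-\omega T}}\Big)<1,\qquad
CL_f+\frac rT\ln(1+CL_W)<\omega,\qquad L_W\|(I+B)^{-1}\|<1 .
\end{equation}
No inequality of this kind is assumed below.

\section{Bounded solutions} \label{sec_bounded}

Norms are Euclidean, and an output is called bounded if it is defined and bounded on $\R$. We use two conditions.
\begin{enumerate}
\item[\bf (C1)] At least one of the following holds.

\textbf{(a)} All outputs can be continued indefinitely to the right. Moreover, there is $K>0$, and for each $\alpha>0$ there is a natural number $l(\alpha)$, both independent of $\mu$ and $x$, such that $\|y(0)\|\le\alpha$ implies $\|y(lT)\|\le K$ for all integers $l\ge l(\alpha)$.

\textbf{(b)} There are matrices $A$ and $B$ such that $H(t,x,y,\mu)-Ay$ and $J_k(x,y,\mu)-By$ are bounded for $x\in\Lambda$, and the monodromy matrix $M$ of the system $u'=Au$, $\Delta u|_{t=\theta_k}=Bu$ has no eigenvalue of modulus one.

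\item[\bf (C2)] For each $\mu$, two different elements of $\A_\mu$ have no common output on $(0,\infty)$.
\end{enumerate}

The matrix $M$ may be singular. For system (\ref{special}), condition $(C2)$ holds whenever the signal $g(x(t))$, $t>0$, determines the input, and in particular when $g$ is injective on $\Lambda$. Hence the hypotheses of \cite{FF18} imply $(C1)$ and $(C2)$.

An input is determined by the point $\gamma=(\mu,x(0))$. By the Arzel\`a--Ascoli theorem and (\ref{gronwall}), these points form a compact set $X$, and $S(\mu,x(0))=(\mu,x(T))$ is a homeomorphism of $X$. Under $(C1)$ an output depends continuously on $(\gamma,y(0))$, uniformly on compact subintervals of $[0,\infty)$, since the impulse moments are fixed. Let $R_\gamma$ be the map $y(0)\mapsto y(T)$. The period map of the coupled system and its iterates are
\[
P(\gamma,y)=(S\gamma,R_\gamma(y)),\qquad P^l(\gamma,y)=(S^l\gamma,R^l_\gamma(y)),\qquad R^l_\gamma=R_{S^{l-1}\gamma}\circ\cdots\circ R_\gamma .
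\]
Points of period $l$ of $P$ correspond to $lT$-periodic solutions of (\ref{drive})--(\ref{response}).

We recall what we need about the fixed point index \cite[Ch.~VII]{Dold72}. Let $Q:\R^n\to\R^n$ be continuous, and let $V$ be a bounded open set with no fixed point of $Q$ on $\partial V$. Then $\ind(Q,V)=\deg(\mathrm{id}-Q,V,0)$. This integer depends only on the compact set $U=V\cap\Fix Q$, and we also write it as $\ind(Q,U)$. It is additive in $U$ and vanishes if $U$ is empty. It is preserved by homotopies without fixed points on $\partial V$, hence by perturbations that are small on $\overline V$. It has the commutativity property
\begin{equation} \label{commut}
\ind(Q_2\circ Q_1,U)=\ind(Q_1\circ Q_2,Q_1(U)).
\end{equation}
Finally, we use the mod $p$ theorem of Zabreiko and Krasnosel'skii \cite{ZK71} and Steinlein \cite{Steinlein72}; see also \cite{Dold83}. It states that \emph{if $q$ is a power of a prime $p$, the map $Q^q$ has no fixed point on $\partial V$, and $Q$ maps $V\cap\Fix Q^q$ into itself, then}
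\begin{equation} \label{modp}
\ind(Q^q,V)\equiv\ind(Q,V)\pmod p .
\end{equation}

The next lemma follows from classical arguments, which we include for completeness.

\begin{lemma} \label{lem_bounded}
If $(C1)$ holds, then there is $K>0$ with the following properties.
\begin{enumerate}
\item[(i)] Every input has a bounded output, and every bounded output satisfies $\|y(lT)\|\le K$, $l\in\Z$.
\item[(ii)] If $S^N\gamma=\gamma$, then $\Fix R^N_\gamma$ lies in the ball $\|y\|\le K$ and has index $1$ or $-1$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.}
By continuous dependence and the compactness of $X$, bounded outputs correspond to bounded sequences with $y_{l+1}=R_{S^l\gamma}(y_l)$, $l\in\Z$.

Assume (a). If $\alpha$ bounds such a sequence, then starting from the index $l-l(\alpha)$ we obtain $\|y_l\|\le K$. To find a bounded sequence, start from $y_{-i}=0$, let $i\to\infty$, and take a diagonal subsequence. Now let $Q=R^N_\gamma$, and let $V$ be the open ball of radius $K+1$. All periodic points of $Q$ have norm at most $K$. For every large prime $p$ we have $Q^p(\overline V)\subset V$, so $\ind(Q^p,V)=1$. By (\ref{modp}), $\ind(Q,V)\equiv1\pmod p$ for all large primes, and therefore $\ind(Q,V)=1$.

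Assume (b). Variation of constants gives $R_\gamma(y)=My+b(\gamma,y)$, where $\|b\|\le b_0$ for some $b_0>0$. Let $\Pi_s$ and $\Pi_u$ be the spectral projections of $M$ for the eigenvalues inside and outside the unit circle, and let $M_u$ be the restriction of $M$ to the range of $\Pi_u$. Put $G_i=M^i\Pi_s$ for $i\ge0$ and $G_i=-M_u^i\Pi_u$ for $i<0$. A bounded sequence satisfies the recurrence if and only if
\[
y_l=\sum_{i\in\Z}G_{l-1-i}\,b(S^i\gamma,y_i),\qquad l\in\Z .
\]
This gives the bound $K=b_0\sum_i\|G_i\|$. The right-hand side is a continuous self-map of the compact convex set $\{\|y\|\le K\}^{\Z}$ with the product topology, so it has a fixed point by the Schauder--Tychonoff theorem. Since $R^N_\gamma(y)-M^Ny$ is bounded, the linear homotopy on a large ball shows that the index in (ii) is $\operatorname{sign}\det(I-M^N)$. $\square$

\section{Sensitivity analysis} \label{sec_sens}

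In this section $\mu$ is fixed, and sets of solutions carry the topology of uniform convergence on compact intervals. Let $\A\subset\A_\mu$ be nonempty, closed, and invariant under the time shifts by $\pm T$. We call the drive \emph{sensitive on $\A$} if there is $\epsilon_0>0$ such that for all $x\in\A$, $t_0\in\R$ and $\delta>0$ one can find $\overline x\in\A$ and $t_1\ge t_0$ with $\|x(t_0)-\overline x(t_0)\|<\delta$ and $\|x(t_1)-\overline x(t_1)\|>\epsilon_0$.

Let $\B$ be the set of pairs $(x,y)$ in which $x\in\A$ and $y$ is a bounded output of $x$. By Lemma \ref{lem_bounded} and continuous dependence, $\B$ is a compact metrizable space, and the projection $\pi:\B\to\A$ is onto.

\begin{lemma} \label{lem_sep}
Suppose that $(C1)$ and $(C2)$ hold. For every $\epsilon>0$ there are $\epsilon_1\in(0,1)$ and $\overline\Delta>0$ with the following property. Let $x,\overline x\in\A_\mu$ satisfy $\|x(lT)-\overline x(lT)\|\ge\epsilon$ for some $l\in\Z$, and let $y,\overline y$ be outputs of $x,\overline x$ whose norms at $lT$ are at most $K+1$. Then $\|y(t)-\overline y(t)\|>\epsilon_1$ on an interval of length $\overline\Delta$ that lies in $(lT,\infty)$ and contains no impulse moment.
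\end{lemma}

\noindent\textbf{Proof.}
By periodicity we may take $l=0$. Suppose that for each $i\ge2$ there is a counterexample $(x_i,\overline x_i,y_i,\overline y_i)$ with $\epsilon_1=\overline\Delta=1/i$. Along a subsequence, the inputs converge to inputs $x\ne\overline x$, and $y_i(0)$, $\overline y_i(0)$ converge. Then $y_i$ and $\overline y_i$ converge to outputs $y$ and $\overline y$ of $x$ and $\overline x$, uniformly on compact subsets of $[0,\infty)$. By $(C2)$, $y(t)\ne\overline y(t)$ for some $t>0$. By left-continuity, $\|y-\overline y\|$ has a positive lower bound on a nondegenerate compact interval in $(0,t)$ without impulse moments. For large $i$, half of this bound is valid for $\|y_i-\overline y_i\|$ on the same interval, which is a contradiction. $\square$

\begin{theorem} \label{thm_sens}
Suppose that $(C1)$ and $(C2)$ hold and that the drive is sensitive on $\A$. Then there are $\epsilon_1,\overline\Delta>0$ and a compact shift-invariant set $\B_*\subset\B$ with the following properties.
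\begin{enumerate}
\item[(i)] $\pi(\B_*)=\A$, and $\pi^{-1}(x)\subset\B_*$ for all $x$ in a residual subset of $\A$.
\item[(ii)] For every $(x,y)\in\B_*$, every $\delta>0$ and every interval $[a,b]$, there is $(\overline x,\overline y)\in\B_*$ such that $\|y(t)-\overline y(t)\|<\delta$ on $[a,b]$, while $\|y(t)-\overline y(t)\|>\epsilon_1$ on an interval of length $\overline\Delta$ that lies in $(b,\infty)$ and contains no impulse moment.
\item[(iii)] Every $(x,y)\in\B$ is unstable in the variable $y$. That is, for all $t_0$ and $\delta>0$ there is $\overline x\in\A$ with $\|x(t_0)-\overline x(t_0)\|<\delta$ whose output with $\overline y(t_0)=y(t_0)$ satisfies $\sup_{t\ge t_0}\|y(t)-\overline y(t)\|>\epsilon_1$.
\end{enumerate}
\end{theorem}

The difficulty in (ii) is that a bounded output need not persist when the input is perturbed. We deal with it by Fort's category argument \cite{Fort51} and by the known principle that sensitivity lifts through maps which send open sets to sets with interior; compare \cite{GW93,AG01}. Part (iii) is the impulsive counterpart of the sensitivity results in \cite{AF15,Fen17}.

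\medskip
\noindent\textbf{Proof.}
Let $\A_0$ consist of those $x\in\A$ for which $\pi(V)$ is a neighborhood of $x$ whenever $V\subset\B$ is open and meets $\pi^{-1}(x)$. This set is shift-invariant. Let $\{V_i\}$ be a countable base of $\B$. The sets $\pi(\overline V_i)$ are closed, so their boundaries are nowhere dense. Suppose that $x$ lies on none of these boundaries and that an open set $V$ contains a pair $(x,y)$. Choose $i$ with $(x,y)\in V_i\subset\overline V_i\subset V$. Then $x$ is an interior point of $\pi(\overline V_i)\subset\pi(V)$. Hence $\A_0$ is residual. Define $\B_*$ as the closure of $\pi^{-1}(\A_0)$. Its projection is compact and dense in $\A$, which proves (i).

Put $\epsilon=\epsilon_0e^{-L_FT}/2$, and take $\epsilon_1$ and $\overline\Delta$ from Lemma \ref{lem_sep}. By (\ref{gronwall}), two inputs that are more than $\epsilon_0$ apart at $t_1$ are more than $2\epsilon$ apart at the first moment $lT\ge t_1$.

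For (ii), let $V$ be the open set of all $(\overline x,\overline y)\in\B$ with $\sup_{[a,b]}\|y-\overline y\|<\delta$. It meets $\pi^{-1}(\A_0)$, so $\pi(V)$ contains a nonempty open set $O$. By sensitivity and (\ref{gronwall}), two elements of $O$ are more than $2\epsilon$ apart at some moment $lT\ge b$. Since $\A_0$ is dense, both can be taken in $\A_0$. One of them, say $\overline x$, satisfies $\|x(lT)-\overline x(lT)\|>\epsilon$. Choose $\overline y$ with $(\overline x,\overline y)\in V$. This pair belongs to $\B_*$, and Lemma \ref{lem_sep} applies.

For (iii), choose $\overline x\in\A$ which is $\delta$-close to $x$ at $t_0$ and more than $2\epsilon$ away from it at some moment $lT\ge t_0$. If $\|\overline y(lT)\|\le K+1$, we apply Lemma \ref{lem_sep}. Otherwise $\|y(lT)-\overline y(lT)\|>1>\epsilon_1$. $\square$

\begin{remark} \label{rem_sens}
Suppose that each input $x$ has only one bounded output $\phi_x$, as it does in \cite{FF18}. Then $\B_*=\B$. Moreover, the map $x\mapsto\phi_x$ has a compact graph, so it is uniformly continuous on $\A_\mu$. By periodicity and (\ref{gronwall}), $\|\phi_x(t_0)-\phi_{\overline x}(t_0)\|$ is small whenever $\|x(t_0)-\overline x(t_0)\|$ is small, uniformly in $t_0$. Together with Lemma \ref{lem_sep}, this gives \cite[Theorem 4.1]{FF18} also for the definition used there, in which $t_0$ may depend on $\delta$. Without uniqueness, $\B_*$ cannot in general be replaced by $\B$; see Example 2.
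\end{remark}

\section{Period-doubling cascade} \label{sec_pdc}

Following the point of view of \cite{SY11,SY12}, we regard a cascade as a path. A \emph{cascade} of the drive is a continuous curve $\gamma(s)=(\mu(s),\xi(s))\in X$, $s\ge0$, together with natural numbers $N_j\to\infty$, $j\ge0$, such that:
\begin{itemize}
\item different values of $s$ give points on different orbits of $S$;
\item $\gamma(s)$ has least period $N_j$ for $j<s<j+1$, and $\gamma(0)$ has least period $\nu_0=N_0$;
\item for $j\ge1$, the point $\gamma(j)$ has least period $\nu_j=\min\{N_{j-1},N_j\}$, and the \emph{ratio} $q_j=\max\{N_{j-1},N_j\}/\nu_j$ is an integer greater than one.
\end{itemize}
The numbers $\mu_j=\mu(j)$, $j\ge 1$, are the bifurcation values. The cascade is \emph{period-doubling} if all $q_j$ equal $2$. In the familiar case $N_j=2^jN_0$ and $\mu(s)$ tends monotonically to a limit $\mu_\infty$, but folds and period halvings are allowed.

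Let $\Gamma$ be the union of the orbits of all points $\gamma(s)$, and let $\Gamma[a,b]$ be the part with $a\le s\le b$. The latter is a finite union of compact arcs. The coordinate $s$ is a continuous function on it, because its graph is compact. On the orbit of $\gamma(s)$ we define $N(\gamma)$ to be the least period, except that $N(\gamma)=\max\{N_{j-1},N_j\}$ when $s=j\ge1$. The periodic solutions that follow the periods of the drive form the set
\begin{equation} \label{setZ}
Z=\{(\gamma,y):\ \gamma\in\Gamma,\ R_\gamma^{N(\gamma)}(y)=y\}.
\end{equation}

A \emph{continuum of orbits} of $S$ or $P$ is a nonempty compact invariant set on which some iterate is the identity, and which is not the union of two disjoint nonempty compact invariant sets. The last requirement says that its orbits form a connected set in the Hausdorff metric. We say that (\ref{response}) \emph{replicates the cascade} if there are continua of orbits $\Cc_1\subset\Cc_2\subset\cdots\subset Z$ such that $\Cc_k$ projects onto $\Gamma[0,k]$. The orbits in $\Cc=\bigcup_k\Cc_k$ then form one connected set, which covers the entire cascade.

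\begin{theorem} \label{thm_pdc}
If $(C1)$ holds, then system (\ref{response}) replicates every period-doubling cascade of (\ref{drive}). The set $\Cc$ is bounded and has the following properties.
\begin{enumerate}
\item[(i)] Over $\gamma(s)$, $j<s<j+1$, all points of $\Cc$ have least period $N_j$. Over $\gamma(j)$, $j\ge1$, they have least period $\nu_j$ or $2\nu_j$.
\item[(ii)] For every $j\ge1$ a period doubling occurs in $\Cc$ at $\mu=\mu_j$: some point of $\Cc$ over $\gamma(j)$ has least period $\nu_j$ and is a limit of points of $\Cc$ with least period $2\nu_j$.
\item[(iii)] The closure of $\Cc$ projects onto the closure of $\Gamma$.
\item[(iv)] If $(C2)$ also holds, then the least period of each point of $\Cc$ is the least natural number $l$ for which the output $y(t)$ alone is $lT$-periodic.
\end{enumerate}
\end{theorem}

The usual continuation argument \cite{Browder60} gives a continuum over each single branch, but these continua need not meet. If it is applied to one high iterate over many branches, control of the periods is lost. Section \ref{sec_sharp} shows that this obstacle is real. We overcome it with the following theorem, in which $\Gamma$ need not be a path.

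\begin{theorem} \label{thm_lift}
Suppose that $(C1)$ holds. Let $p$ be a prime, $\lambda$ a natural number, and $\Gamma_1\subset\Gamma_2\subset\cdots$ continua of orbits of $S$ with union $\Gamma$. Let $N:\Gamma\to\{\lambda,\lambda p,\lambda p^2,\ldots\}$ be upper semicontinuous on each $\Gamma_k$, with $N(S\gamma)=N(\gamma)$ and $S^{N(\gamma)}\gamma=\gamma$. Then the set $Z$ defined by (\ref{setZ}) contains continua of orbits $\Cc_1\subset\Cc_2\subset\cdots$ such that $\Cc_k$ projects onto $\Gamma_k$.
\end{theorem}

\noindent\textbf{Proof.}
Let $Z_k=Z\cap(\Gamma_k\times\R^n)$, and write $U_\gamma=\{y:(\gamma,y)\in U\}$ for $U\subset Z$. The set $Z_k$ is invariant, and it is bounded by Lemma \ref{lem_bounded}. If $\gamma_i\to\gamma$ in $\Gamma_k$, then $N(\gamma_i)\le N(\gamma)$ for large $i$, so $N(\gamma_i)$ divides $N(\gamma)$. It follows that $Z_k$ is closed, hence compact. The iterate of $P$ of order $\max_{\Gamma_k}N$ is the identity on $Z_k$.

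Call $U\subset Z_k$ \emph{$k$-admissible} if it is invariant and both open and closed in $Z_k$. Such sets are closed under finite unions, intersections and differences. If $U$ is $k'$-admissible and $k\le k'$, then $U\cap Z_k$ is $k$-admissible. For a $k$-admissible set $U$ define
\[
\iota_U(\gamma)=\ind\big(R_\gamma^{N(\gamma)},U_\gamma\big),\qquad \gamma\in\Gamma_k .
\]

\emph{Step 1. The residue of $\iota_U$ modulo $p$ is locally constant.}
Let $\gamma_i\to\gamma$ in $\Gamma_k$. Since $N$ takes finitely many values on $\Gamma_k$, it suffices to treat a sequence on which $N(\gamma_i)=N'$ is constant. Then $N(\gamma)=qN'$, where $q$ is a power of $p$, possibly $1$. By continuity, $S^{N'}\gamma=\gamma$. Put $Q_i=R^{N'}_{\gamma_i}$ and $Q=R^{N'}_\gamma$. Then $Q_i\to Q$ uniformly on compact sets, and $Q^q=R_\gamma^{N(\gamma)}$. The invariance of $U$ gives $Q(U_\gamma)=U_\gamma$.

Choose a bounded open set $V\supset U_\gamma$ with $\overline V\cap\Fix Q^q=U_\gamma$, and let $\Sigma_i=\overline V\cap\Fix Q_i^q$. If $y_i\in\Sigma_i$, then every limit point of $y_i$ belongs to $U_\gamma$, and hence so does every limit point of $Q_i(y_i)$. For large $i$ we therefore have $\Sigma_i\subset V$ and $Q_i(\Sigma_i)\subset V$. Since $Q_i$ preserves $\Fix Q_i^q$, this gives $Q_i(\Sigma_i)\subset\Sigma_i$. Moreover, $U_{\gamma_i}=V\cap\Fix Q_i$ for large $i$, because both $U$ and $Z_k\setminus U$ are compact. The stability of the index and (\ref{modp}) now yield, for large $i$,
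\[
\iota_U(\gamma)=\ind(Q^q,V)=\ind(Q_i^q,V)\equiv\ind(Q_i,V)=\iota_U(\gamma_i)\pmod p .
\]

\emph{Step 2. This residue is constant on $\Gamma_k$.}
With $N=N(\gamma)$ we have
\[
R^N_\gamma=R^{N-1}_{S\gamma}\circ R_\gamma,\qquad R^N_{S\gamma}=R_\gamma\circ R^{N-1}_{S\gamma},\qquad R_\gamma(U_\gamma)=U_{S\gamma}.
\]
Thus $\iota_U(S\gamma)=\iota_U(\gamma)$ by (\ref{commut}). The sets on which $\iota_U$ has a given residue are therefore compact and invariant. Only one of them is nonempty, since $\Gamma_k$ is a continuum of orbits. In particular,
\begin{equation} \label{vanish}
\text{if $U_\gamma=\emptyset$ for some $\gamma\in\Gamma_k$, then $\iota_U\equiv0\pmod p$ on all of $\Gamma_k$.}
\end{equation}

\emph{Step 3. One starting point serves all $k$.}
Fix $\gamma_0\in\Gamma_1$. For $y\in Z_{\gamma_0}$, let $\Cc_k(y)$ be the intersection of all $k$-admissible sets that contain $(\gamma_0,y)$. The orbit space of $Z_k$ is a quotient by a finite group, so it is compact and Hausdorff. In such a space the component of a point is the intersection of the open and closed sets containing it. Hence $\Cc_k(y)$ is a continuum of orbits. Also $\Cc_k(y)\subset\Cc_{k+1}(y)$.

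Suppose that for every $y\in Z_{\gamma_0}$ there is $k$ such that $\Cc_k(y)$ misses the fiber over some point of $\Gamma_k$. This fiber is compact, so some $k$-admissible set containing $(\gamma_0,y)$ misses it too. By compactness, finitely many of these sets cover the fiber over $\gamma_0$. Denote them by $U^1,\ldots,U^d$, where $U^i$ is $k_i$-admissible and $k_1\le\cdots\le k_d$. Because of this ordering, the set
\[
\widetilde U^i=U^i\setminus(U^{i+1}\cup\cdots\cup U^d)
\]
is $k_i$-admissible, and it misses a fiber over $\Gamma_{k_i}$. The sets $\widetilde U^i_{\gamma_0}$ form a partition of $Z_{\gamma_0}$. By Lemma \ref{lem_bounded} and (\ref{vanish}),
\[
\pm1=\sum_{i=1}^d\iota_{\widetilde U^i}(\gamma_0)\equiv0\pmod p,
\]
which is impossible. Consequently, there is $y$ such that $\Cc_k=\Cc_k(y)$ projects onto $\Gamma_k$ for every $k$. $\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm_pdc}.}
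The function $N$ attached to a cascade is upper semicontinuous in $s$, and its values have a common odd part $\lambda$. Theorem \ref{thm_lift} with $p=2$ and $\Gamma_k=\Gamma[0,k]$ gives the continua $\Cc_k$. Their union is bounded by Lemma \ref{lem_bounded}, so its closure is compact, and (iii) follows. The least period of $(\gamma,y)\in Z$ is a multiple of the least period of $\gamma$ and divides $N(\gamma)$. This proves (i).

For (ii), assume first that $N_j=2N_{j-1}$. Let $E$ consist of the points of $\Cc_{j+1}$ with $s<j$, together with those which have $s=j$ and least period $\nu_j$. This set is invariant, nonempty and different from $\Cc_{j+1}$. It is closed, because the points with $j-1<s<j$ are fixed by $P^{\nu_j}$. Hence it is not open, and some $z\in E$ is a limit of points $z_i\in\Cc_{j+1}\setminus E$. Then $s(z)=j$, and $j\le s(z_i)<j+1$ for large $i$. By (i) and the definition of $E$, these $z_i$ have least period $2\nu_j$. An iterate of $P$ moves $z$ to the fiber over $\gamma(j)$. If $N_{j-1}=2N_j$, we interchange the two sides of $s=j$.

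Finally, if an output $y$ of $x$ is $lT$-periodic, then it is also an output of $x(\cdot+lT)$. By $(C2)$, $x$ is $lT$-periodic as well. This proves (iv). $\square$

\medskip
For analytic data, connectedness can be strengthened. The additional hypothesis below holds when $F$, $H$, $J_k$ and the closed branches of the cascade are real analytic.

\begin{corollary} \label{cor_path}
In the setting of Theorem \ref{thm_pdc}, suppose that for each $j$ the map $(s,y)\mapsto R^{N_j}_{\gamma(s)}(y)$ is real analytic on $[j,j+1]\times\R^n$. Then there is a continuous path of orbits in $Z$ which starts over $\gamma(0)$ and along which $s\to\infty$.
\end{corollary}

\noindent\textbf{Proof.}
The set $\{(s,y):j\le s\le j+1,\ R^{N_j}_{\gamma(s)}(y)=y\}$ is compact and semianalytic. It can be triangulated \cite{Loj64}, so it has finitely many components, each compact and path-connected. The orbits of the points $(\gamma(s),y)$, with $(s,y)$ in one component, form a compact path-connected set, which we call a piece of level $j$. Every orbit in $Z$ belongs to a piece. Join two pieces by an edge if they intersect. Their levels then differ by at most one, so the resulting graph is locally finite.

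Fix an orbit of $\Cc_1$ over $\gamma(0)$ and a piece containing it. The orbits of $\Cc_k$ form a connected set covered by finitely many pieces. Hence this piece is joined by a chain of edges to a piece of level at least $k-1$, for every $k$. By K\"onig's lemma it is the first term of an infinite chain of distinct pieces. Their levels tend to infinity, and we obtain the required path by concatenating paths inside them. $\square$

\begin{remark} \label{rem_pdc}
By Lemma \ref{lem_bounded}, every $lT$-periodic input has an $lT$-periodic output, which is the conclusion of \cite[Theorem 5.1]{FF18}. Suppose that $(C2)$ holds and that at $\mu=\mu_\infty$ the drive is sensitive on a set $\A$ with infinitely many such inputs. Then their periodic outputs are distinct, uniformly bounded and, by Theorem \ref{thm_sens}, unstable. Theorem \ref{thm_pdc} adds the route that leads to this state. Each $\mu_j$ is a period-doubling value of the response, so Feigenbaum scaling of these values is inherited. The response may also have bifurcations of its own, and we make no claim that the orbits in $\Cc$ are stable.
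\end{remark}

\section{Cascades with other ratios} \label{sec_sharp}

We now show that the use of a single prime in Theorem \ref{thm_lift} cannot be avoided. We say that (\ref{response}) \emph{replicates a tail} of the cascade if, for some integer $i\ge0$, there are continua of orbits $\Cc_{i+1}\subset\Cc_{i+2}\subset\cdots\subset Z$ such that $\Cc_k$ projects onto $\Gamma[i,k]$.

\begin{theorem} \label{thm_sharp}
Consider any cascade of (\ref{drive}), with ratios $q_1,q_2,\ldots$.
\begin{enumerate}
\item[(i)] Every response (\ref{response}) satisfying $(C1)$ and $(C2)$ replicates the cascade if and only if all $q_j$ are powers of one prime.
\item[(ii)] Suppose that $\mu(s)\to\mu_\infty$ and $\mu(s)\ne\mu_\infty$ for all $s$. Every response (\ref{response}) satisfying $(C1)$ and $(C2)$ replicates a tail of the cascade if and only if all but finitely many $q_j$ are powers of one prime.
\end{enumerate}
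\end{theorem}

The idea is that, at a bifurcation, the index of a family of periodic solutions can be changed by any multiple of a prime dividing the ratio. Two different primes suffice to change it from $1$ to $0$, and then the family can disappear. The next lemma carries this out.

\begin{lemma} \label{lem_barrier}
Let $1\le a\le b$, and let $p\ne p'$ be primes with $p\mid q_a$ and $p'\mid q_b$. For every $\eta>0$ there is a continuous map $h:\Gamma[a-1,b+1]\times\R^2\to\R^2$ with $\|h(\gamma,y)-y/2\|\le\eta$ and with the following property. If $R_\gamma=h(\gamma,\cdot)$, then the part of $Z$ over $\Gamma[a-1,b+1]$ is the union of two disjoint compact invariant sets $Z^-$ and $Z^+$, where $Z^-$ contains all points with $s=a-1$ and $Z^+$ contains all points with $s=b+1$.
\end{lemma}

\noindent\textbf{Proof.}
Let $\Mm_N$ be the set of continuous maps of the plane that equal $2^{-N}y$ outside a compact set. A path in $\Mm_N$ means a homotopy for which this compact set can be kept fixed. A disc means a smoothly embedded closed disc. We use the disc theorem \cite[Ch.~8]{Hirsch76}: two orientation-preserving embeddings of a finite disjoint union of discs into the plane are related by a compactly supported isotopy of the plane.

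Choose integers $c$, $c'$ with $1+cp+c'p'=0$. To the branch $[j,j+1]$ assign the integer $\iota_j$, where
\[
\iota_{a-1}=1,\qquad \iota_j=1+cp\quad(a\le j<b),\qquad \iota_b=0 .
\]
For $a\le j\le b$, the difference $\iota_j-\iota_{j-1}$ is an integer combination of the prime divisors of $q_j$. This is also true when $a=b$.

\emph{Step 1. The bifurcation points.}
Let $a\le j\le b$. Of the two numbers $\iota_{j-1}$ and $\iota_j$, let $\iota'$ be the one assigned to the branch with the smaller period, and let $\iota''$ be the other. We construct a diffeomorphism $\rho_j\in\Mm_{\nu_j}$ and a disc $D_j$ such that $\rho_j^{q_j}$ has no fixed point on $\partial D_j$, the set $D_j\cap\Fix\rho_j^{q_j}$ is $\rho_j$-invariant, and
\begin{equation} \label{junction}
\ind(\rho_j,\operatorname{int}D_j)=\iota',\qquad \ind(\rho_j^{q_j},\operatorname{int}D_j)=\iota'' .
\end{equation}

Write $\iota''=\sum_d c_d\,d$ with integers $c_d$, where $d$ runs over $1$ and the prime divisors of $q_j$, and $c_1=\iota'$. Arrange distinct points of the plane into $|c_d|$ cycles of length $d$, for each $d$. On small discs around these points prescribe orientation-preserving affine maps that realize the cycles. Choose them so that the derivative of the return map is $\operatorname{diag}(1/2,1/2)$ if $c_d>0$ and $\operatorname{diag}(1/2,2)$ if $c_d<0$. Each point of such a cycle has index $\operatorname{sign}c_d$ for every iterate that fixes it. By the disc theorem these maps extend to a diffeomorphism in $\Mm_{\nu_j}$.

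The periodic points of this diffeomorphism lie in a bounded set. By the Kupka--Smale theorem \cite{PM82}, a $C^1$-small perturbation with compact support makes all fixed points of its $q_j$-th iterate hyperbolic, and hence finite in number. Let $\rho_j$ be the perturbed map. The prescribed cycles persist, with the same indices. Take a disc $D_j$ that contains them in its interior and contains no other fixed point of $\rho_j^{q_j}$. Then (\ref{junction}) holds.

At the two ends, $j=a-1$ and $j=b+1$, put $\rho_j(y)=2^{-\nu_j}y$. Let $D_{a-1}$ be the unit disc, and let $D_{b+1}$ be a disc that does not contain the origin. For $a-1\le j\le b+1$ define
\[
h(\gamma(j),y)=2^{\nu_j-1}\rho_j(y),\qquad h(S^i\gamma(j),y)=y/2,\quad 0<i<\nu_j .
\]
All these maps are homeomorphisms in $\Mm_1$, and $R^{\nu_j}_{\gamma(j)}=\rho_j$.

\emph{Step 2. The return maps along a branch.}
Fix $j$ with $a-1\le j\le b$. The maps $Q_j=R^{N_j}_{\gamma(j)}$ and $Q_{j+1}=R^{N_j}_{\gamma(j+1)}$ belong to $\Mm_{N_j}$. By Step 1 they have the same index $\iota_j$ on $D_j$ and $D_{j+1}$, respectively. We claim that they can be joined by a path $Q_s\in\Mm_{N_j}$, $j\le s\le j+1$, accompanied by an isotopy of discs $D_s$ from $D_j$ to $D_{j+1}$, so that $Q_s$ has no fixed point on $\partial D_s$.

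Consider the fields $v_j=\mathrm{id}-Q_j$ and $v_{j+1}=\mathrm{id}-Q_{j+1}$. Take a compactly supported isotopy $\psi_\tau$ with $\psi_0=\mathrm{id}$ and $\psi_1(D_j)=D_{j+1}$. The field $v_j\circ\psi_\tau^{-1}$ has no zero on $\partial\psi_\tau(D_j)$. The fields $v_j\circ\psi_1^{-1}$ and $v_{j+1}$ have the same winding number on $\partial D_{j+1}$, so they are homotopic there without zeros. By the Tietze theorem this homotopy extends to a homotopy between the two fields on the whole plane, equal to $(1-2^{-N_j})y$ outside a large ball. Performing the two deformations one after the other proves the claim.

\emph{Step 3. The map $h$ along a branch.}
Every homeomorphism $\varphi\in\Mm_1$ is joined to the map $y/2$ by the homeomorphisms $\tau\varphi(y/\tau)$, $\tau\to0$, whose inverses also vary continuously (Alexander's trick). Hence, for $0<i<N_j$, there is a path of homeomorphisms $h_{i,s}\in\Mm_1$ from $h(S^i\gamma(j),\cdot)$ to $h(S^i\gamma(j+1),\cdot)$ with continuously varying inverses. Set
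\[
h_{0,s}=(h_{N_j-1,s}\circ\cdots\circ h_{1,s})^{-1}\circ Q_s,\qquad h(S^i\gamma(s),\cdot)=h_{i,s},\quad 0\le i<N_j .
\]
At $s=j$ and $s=j+1$ this agrees with Step 1. The finitely many arcs that form $\Gamma[a-1,b+1]$ meet only at integer values of $s$. Thus $h$ is well defined and continuous, and $R^{N_j}_{\gamma(s)}=Q_s$.

\emph{Step 4. The splitting.}
Let $Z^-$ be the union, over all branches, of the orbits of the points $(\gamma(s),y)$ with $y\in D_s\cap\Fix Q_s$. Define $Z^+$ in the same way with $y\in\Fix Q_s\setminus D_s$. Both sets are invariant. They are compact because $Q_s$ has no fixed point on $\partial D_s$, and together they cover the part of $Z$ over $\Gamma[a-1,b+1]$.

They are also disjoint. If $s$ is not an integer, an orbit in $Z$ meets the fiber over $\gamma(s)$ in at most one point. If $s=j$ with $a\le j\le b$, it meets the fiber in at most one $\rho_j$-orbit of $\Fix\rho_j^{q_j}$, which lies either inside or outside $D_j$. Over $\gamma(a-1)$ and $\gamma(b+1)$ the fiber of $Z$ is the origin alone, which belongs to $D_{a-1}$ and not to $D_{b+1}$.

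Finally, $h(\gamma,y)-y/2$ has compact support. Replacing $h(\gamma,y)$ by $\tau h(\gamma,y/\tau)$ with small $\tau>0$ preserves the splitting and gives the bound $\eta$. $\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm_sharp}.}
If all $q_j$ are powers of $p$, then all values of $N$ have the form $\lambda p^l$ with the same $\lambda$, and Theorem \ref{thm_lift} applies to the sets $\Gamma[0,k]$. If this is so for all $j\ge i$, it applies to the sets $\Gamma[i,k]$, $k>i$. This proves sufficiency in both parts.

For necessity, let $h:\mathcal I\times\R^m\times\R^2\to\R^2$ be continuous, with $h(\mu,x,u)-u/2$ bounded. Consider the response
\begin{equation} \label{counter}
\begin{array}{l}
u'=0,\qquad w'=-w+x(t),\qquad t\ne kT,\\[2pt]
\Delta u|_{t=kT}=h(\mu,x(kT),u)-u,\qquad \Delta w|_{t=kT}=0,
\end{array}
\end{equation}
where $u\in\R^2$ and $w\in\R^m$. It satisfies $(C1)$(b), the eigenvalues of $M$ being $1/2$ and $e^{-T}$. It satisfies $(C2)$ because $x=w'+w$. The period map of the $u$-equation is $h(\gamma,\cdot)$. If (\ref{counter}) replicates the cascade or a tail of it, then, on forgetting $w$, so does the $u$-equation.

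Suppose that $h$ agrees over $\Gamma[a-1,b+1]$ with a map from Lemma \ref{lem_barrier}, and let $k\ge b+1$. For the $u$-equation, the part of $Z$ over $\Gamma[0,k]$ is the disjoint union of the compact invariant sets $Z^-\cup\{s\le a-1\}$ and $Z^+\cup\{s\ge b+1\}$. Therefore no continuum of orbits in it has points over both $\gamma(a-1)$ and $\gamma(b+1)$.

If the $q_j$ are not all powers of one prime, then Lemma \ref{lem_barrier} applies for some $a\le b$. Extend the bounded function $h-u/2$ by the Tietze theorem. The resulting system (\ref{counter}) does not replicate the cascade. This proves (i).

If the condition in (ii) fails, then Lemma \ref{lem_barrier} applies on infinitely many pairwise disjoint intervals $[a_i-1,b_i+1]$. Use it on the $i$-th interval with $\eta=1/i$, and put $h=u/2$ over $\{\mu_\infty\}\times\Lambda$. The compact sets $\Gamma[a_i-1,b_i+1]$ are disjoint from one another and from $\{\mu_\infty\}\times\Lambda$, and they accumulate only on the latter set. Hence $h-u/2$ is bounded and continuous on a closed set, and it can be extended as before. Every tail contains one of the intervals, so (\ref{counter}) replicates no tail. $\square$

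\section{Examples} \label{sec_ex}

The first example is a response that is not synchronized with its drive. The second shows that the set $\B_*$ is needed in Theorem \ref{thm_sens}. The third shows that every sequence of ratios occurs in Theorem \ref{thm_sharp}.

\medskip
\textbf{Example 1}

As in \cite{FF18}, take as the drive the Duffing system
\[
x_1'=x_2,\qquad x_2'=-0.3x_2-x_1^3+\mu\cos t .
\]
Period doubling and chaos in this system were observed numerically in \cite{Sato83}. They are hypotheses for us, and we do not prove them. Consider the scalar response
\begin{equation} \label{ex1}
\begin{array}{l}
y'=ay+b\sin y+x_1(t),\quad t\ne\pi k,\\[2pt]
\Delta y|_{t=\pi k}=cy+d\cos y .
\end{array}
\end{equation}
Here $T=2\pi$ and $M=(1+c)^2e^{2\pi a}$. Condition $(C1)$(b) holds whenever $M\ne1$, for all $b$ and $d$. Condition $(C2)$ holds because an output determines $x_1$, and $x_2=x_1'$. Thus (\ref{ex1}) replicates every period-doubling cascade of the drive, and Theorem \ref{thm_sens} applies to every set $\A$ on which the drive is sensitive. Note that the coupling $g(x)=x_1$ is not injective.

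Now let $a=-1$, $c=0$, $|d|\le1$ and $b>\pi/2+\max_\Lambda|x_1|$. The jump map $y+d\cos y$ is nondecreasing and fixes $\pm\pi/2$. Moreover, $y'>0$ at $y=\pi/2$ and $y'<0$ at $y=-\pi/2$. The half-lines $y\ge\pi/2$ and $y\le-\pi/2$ are therefore both positively invariant for every input, and synchronization does not occur.

\medskip
\textbf{Example 2}

Let $\Lambda$ be the torus $|x_1|=|x_2|=1$ in $\mathbb C^2=\R^4$. Put $x_*=(1,1)$ and $d(x)=\|x-x_*\|$, and consider the drive
\[
x_1'=\mathrm i\,d(x)^2x_1,\qquad x_2'=\mathrm i\sqrt2\,d(x)^2x_2,
\]
with $T=1$ and with $\A$ the set of all solutions on $\Lambda$. This is an irrational flow stopped at $x_*$. The points $(e^{\mathrm i\tau},e^{\mathrm i\sqrt2\tau})$ with $\tau<0$ are dense, and their solutions tend to $x_*$. The points that are not of this form for any $\tau\in\R$ are also dense, and they have dense forward orbits. Every open set thus contains two points whose solutions are more than $2$ apart at some later time, so the drive is sensitive with $\epsilon_0=1$. For a nonconstant solution we have $\|x'\|=\sqrt3\,d(x)^2$. Hence $1/d(x(t))$ is Lipschitz in $t$, and
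\begin{equation} \label{diverge}
\int_{-\infty}^0d(x(t))\,dt=\infty .
\end{equation}

Let $\sigma(v)=\max\{-1,\min\{1,v\}\}$, and take the response
\[
\begin{array}{l}
u'=-u+x(t),\qquad v'=-v+\sigma(v)+d(x(t)),\qquad t\ne k,\\[2pt]
\Delta u|_{t=k}=-u/2,\qquad \Delta v|_{t=k}=0 .
\end{array}
\]
It has the form (\ref{special}) with the bi-Lipschitz coupling $g(x)=(x,d(x))$, and it satisfies $(C1)$ and $(C2)$. We have $C=\omega=L_f=1$ and $L_W=0$, so the first two inequalities in (\ref{small}) become equalities.

If $x$ is nonconstant, then $v'\ge d(x(t))>0$ whenever $v\le1$. By (\ref{diverge}), a solution with $v(t_1)\le1$ for some $t_1$ tends to $-\infty$ as $t\to-\infty$. Every bounded output of a nonconstant input therefore satisfies $v(t)>1$ for all $t$. The bounded outputs of $x\equiv x_*$ are the pairs $(u_*(t),v_0)$, where $u_*$ is one fixed periodic function and $v_0\in[-1,1]$ is a constant.

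It follows that a bounded output which is within $\delta<1$ of $(u_*,0)$ at some moment stays within $\delta$ of it forever. Thus the family of all bounded outputs is not sensitive, and the conclusion of \cite[Theorem 4.1]{FF18} already fails on the boundary of the region (\ref{small}).

\medskip
\textbf{Example 3}

Let $q_1,q_2,\ldots$ be any integers greater than one. We obtain a cascade with these ratios from the nested disc construction familiar from \cite{BF76}. Put $N_0=1$, $N_j=q_1\cdots q_j$, $\omega_j=2\pi/(N_jT)$ and $\mu_j=1-2^{-j}$. Starting with $c_0=0$ and $d_0=1$, define
\[
c_j(t)=c_{j-1}(t)+\tfrac14d_{j-1}e^{\mathrm i\omega_jt},
\]
and choose $d_j\in(0,d_{j-1}/4)$ so small that for every $t$ the closed discs of radius $d_j$ around the points $c_j(t+lT)$, $0\le l<N_j$, are disjoint. Let $\beta$ be a smooth function that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. Let $\chi_j:[0,1]\to[0,1]$ be continuous, equal to $0$ for $\mu\le\mu_j$ and to $1$ for $\mu\ge\mu_{j+1}$. For $x\in\mathbb C$ set
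\[
F(t,x,\mu)=\mathrm i\omega_1x+\sum_{j\ge1}\mathrm i(\omega_{j+1}-\omega_j)\chi_j(\mu)\sum_{l=0}^{N_j-1}\big(x-c_j(t+lT)\big)\,\beta\Big(\frac{|x-c_j(t+lT)|}{d_j}\Big).
\]
The inner sums are uniformly bounded and have a common Lipschitz constant, and $\sum_j|\omega_{j+1}-\omega_j|<\infty$. Hence $F$ is continuous, $T$-periodic in $t$, and Lipschitz in $x$.

By induction on $j$, for $\mu=\mu_j$ and $|x-c_{j-1}(t)|\le d_{j-1}/2$ we have
\[
F(t,x,\mu_j)=c_{j-1}'(t)+\mathrm i\omega_j\big(x-c_{j-1}(t)\big).
\]
Thus $c_{j-1}(t)+\varrho e^{\mathrm i\omega_jt}$, $0<\varrho\le d_{j-1}/4$, is a solution for $\mu=\mu_j$, and its initial point has least period $N_j$. The last of these solutions is $c_j$, and it remains a solution for $\mu_j\le\mu\le\mu_{j+1}$. Let branch $0$ consist of $x=0$ with $\mu_0\le\mu\le\mu_1$. For $j\ge1$, form branch $j$ by first increasing $\varrho$ from $0$ to $d_{j-1}/4$ and then increasing $\mu$ from $\mu_j$ to $\mu_{j+1}$. This is a cascade in the closed unit disc with ratios $q_j$ and with $\mu_\infty=1$.

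By Theorem \ref{thm_sharp}, the cascades with ratios $2,2,2,\ldots$ and $3,9,27,\ldots$ are replicated by every response that satisfies $(C1)$ and $(C2)$. For the ratios $3,2,2,\ldots$ a tail is always replicated, but the whole cascade need not be. For the ratios $2,3,2,3,\ldots$ there is a response that replicates no tail.

\end{document}
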